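\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\newtheorem*{mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\PG{\mathrm{PG}}
\def\Gr{\mathrm{Gr}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\cO{\mathcal{O}}
\def\cC{\mathcal{C}}

\title{Gaps in the weight distributions of linear sets in $\PG(1,q^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be the number of points of weight larger than $1$ in an $\F_q$-linear set of rank $n$ in $\PG(1,q^n)$. We prove, for every $n\geq3$ and every $q$ above an explicit bound depending on $n$, that either $N\leq 2$ or $N\geq q+1-2\sqrt q$. More precisely, $N$ is one of $cq$, $cq+1$, $cq+2$ for an integer $c\geq0$, or lies within $2\sqrt q$ of $cq+1$ for an integer $c\geq1$, or is at least $q^2-O_n(q^{3/2})$. Thus the pattern found by De Boeck and Van de Voorde for $n=5$ persists for all $n$. The same restrictions hold for the number of low-rank words in a square rank distance code of MRD size, for the intersection of two linear sets, and for the zeros of a system of forms on the boundary of the Chevalley--Warning theorem.
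\end{abstract}

\section{Introduction}

\subsection{Linear sets and their heavy points}

Let $q$ be a power of a prime $p$, and let $U$ be an $\ell$-dimensional $\F_q$-subspace of $\F_{q^n}^2$. The set
\[
L_U=\{\langle u\rangle_{q^n}\mid u\in U\setminus\{0\}\}\subseteq \PG(1,q^n)
\]
is an \emph{$\F_q$-linear set of rank $\ell$}. The \emph{weight} of a point $P$ is $\dim_{\F_q}(U\cap P)$, and we call $P$ \emph{heavy} if its weight is at least $2$. A linear set is \emph{scattered} if it has no heavy points, and a \emph{club} if it has exactly one. Our main concern is rank $n$, the largest rank for which $L_U$ is not the whole line.

It is an open problem to describe the possible weight distributions. Already the most basic question, how many heavy points there can be, has been answered only for very small $n$. For $n\leq4$ the possible numbers are listed in \cite{BMZZ}. For $n=5$, an extensive case analysis, leading to plane cubic curves, gives the following.

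\begin{result}[De Boeck and Van de Voorde \cite{DV}]\label{five}
The number of heavy points of a linear set of rank $5$ in $\PG(1,q^5)$ belongs to
\[
\{0,1\}\cup[q+1-2\sqrt q,\;q+1+2\sqrt q]\cup\{2q,2q+1,2q+2,3q,3q+1,q^2+1\}.
\]
\end{result}

For $n\geq6$, earlier work concentrates on linear sets of a special shape: those defined by a polynomial of small $q$-degree \cite{BMZZ}, those with two points of complementary weights \cite{NPSZ,VZ}, and those whose heavy points all have the same weight \cite{SZZ,QSWZZ}. For instance, it is shown in \cite{QSWZZ} that if the weights occurring in a linear set of rank $n$ are exactly $1$ and $n/2$, then it has at most two or exactly $q+1$ heavy points.

We prove a theorem of the same form as Result \ref{five} for every $n$, with no assumption on the linear set.

\begin{mtheorem}
Let $n\geq3$ and put $C=(4n^3)^{n+1}$. Let $N$ be the number of heavy points of an $\F_q$-linear set of rank $n$ in $\PG(1,q^n)$. Then there is an integer $c$ with $0\leq c\leq C$ such that one of the following holds:
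\begin{enumerate}[(a)]
\item $N\in\{cq,\;cq+1,\;cq+2\}$;
\item $c\geq1$ and $|N-(cq+1)|\leq2\sqrt q$;
\item $c\geq1$ and $|N-cq^d|\leq Cq^{d-1/2}$ for some integer $d\geq2$.
\end{enumerate}
In particular, if $q\geq4C^2$, then
\[
N\leq2\qquad\text{or}\qquad N\geq q+1-2\sqrt q .
\]
\end{mtheorem}
\begin{proof}
Combine Lemma \ref{heavycongruence} with Theorem \ref{general}; the details are in Subsection \ref{proofmain}.
\end{proof}

An estimate $N=cq^d+O_n(q^{d-1/2})$, for some $d\geq0$, is available for any counting problem of bounded complexity \cite{CDM,FHJ}. The content of the theorem lies in (a) and (b), where the constants $2$ and $2\sqrt q$ do not depend on $n$. They are the constants of a plane cubic curve.

The theorem gives no information when $q$ is small compared with $n$. It does not say which of the listed values occur, and it does not determine the weights when $N\in\{1,2\}$. In particular, it does not decide whether there are clubs whose heavy point has weight $2$.

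\subsection{Explicit constructions}

The following known examples show that the gap after $N=2$ cannot be widened by more than $2\sqrt q$ in a statement covering all $n$.
\begin{itemize}
\item For every $n\geq3$, the graph of $x\mapsto x^q$ gives $N=0$, and the graph of the trace map $\F_{q^n}\to\F_q$ gives $N=1$.
\item Let $n=2t\geq4$ and $q\geq3$. For a suitable $t$-dimensional Sidon space $T\subset\F_{q^n}$, the subspace $\F_{q^t}\times T$ gives $N=2$ and the subspace $T\times T$ gives $N=q+1$; see \cite{RRT,NPSZ,QSWZZ}.
\item If $e$ divides $n$ and $1<e<n$, the graph of $x\mapsto x^{q^e}$ gives $N=(q^n-1)/(q^e-1)$, which is a value of type (c).
\end{itemize}

\subsection{Connections with other research problems}\label{connections}

In this subsection $n\geq3$. We say that a number is \emph{$C$-admissible} if it satisfies (a), (b) or (c) for some integer $c$ with $0\leq c\leq C$. We write $C(n)$ for a suitable effective constant depending only on $n$.

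\subsubsection{Linearised polynomials and sizes of linear sets}

Following Bartoli, Micheli, Zini and Zullo \cite{BMZZ}, a $q$-polynomial $f$ over $\F_{q^n}$ is \emph{$r$-fat} if $\dim\ker(f(x)-\gamma x)\geq2$ for exactly $r$ elements $\gamma\in\F_{q^n}$. This means that the graph of $f$ defines a linear set with $r$ heavy points. The size of that linear set is the number of directions determined by $f$.

\begin{corollary}\label{sizes}
Let $q\geq4(4n^3)^{2n+2}$.
\begin{enumerate}[(i)]
\item There is no $r$-fat polynomial over $\F_{q^n}$ with $3\leq r<q+1-2\sqrt q$.
\item A linear set of rank $n$ in $\PG(1,q^n)$ has $\frac{q^n-1}{q-1}-q\sigma$ points, where $\sigma\in\{0,1,2\}$ or $\sigma\geq q+1-2\sqrt q$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) restates the last assertion of the Main Theorem. For (ii), counting the non-zero vectors of $U$ shows that a heavy point of weight $w$ contributes $1+q+\dots+q^{w-2}$ to $\sigma$. So $\sigma=N$ if all weights are at most $2$, and $\sigma\geq q+1$ otherwise.
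\end{proof}

\subsubsection{Rank distance codes}

An $\F_q$-linear code $\cC\subseteq\F_q^{n\times n}$ of dimension $kn$ is a maximum rank distance (MRD) code if it has no non-zero word of rank at most $n-k$. Linear sets of rank $n$ on the line correspond to $\F_{q^n}$-linear codes with $k=2$. Our method applies to all $k$, and it does not need $\F_{q^n}$-linearity.

\begin{theorem}\label{codes}
Let $1\leq k\leq n-1$, and let $\cC\subseteq\F_q^{n\times n}$ be an $\F_q$-linear code of dimension $kn$. The number of non-zero words of rank at most $n-k$, counted up to $\F_q$-multiples, is $C(n)$-admissible. If $\cC$ is $\F_{q^n}$-linear, the same holds when the words are counted up to $\F_{q^n}$-multiples.
\end{theorem}

\subsubsection{The intersection of two linear sets}

The intersection of two linear sets of rank $3$ in $\PG(1,q^3)$ is studied in \cite{BHJ}. For arbitrary $n$ we obtain the following.

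\begin{theorem}\label{intersections}
The number of common points of two $\F_q$-linear sets of rank $n$ in $\PG(1,q^n)$ is $C(n)$-admissible.
\end{theorem}

\subsubsection{The Chevalley--Warning theorem}

Consider forms in $n$ variables over $\F_q$ whose degrees add up to $s$. If $s<n$, Warning's second theorem \cite{Warning} gives at least $q^{n-s}$ common zeros in $\F_q^n$; see \cite{HB,LP} for refinements. If $s=n$, a norm form shows that there need not be a non-trivial zero. Nevertheless, the number of zeros remains severely restricted.

\begin{theorem}\label{forms}
Let $f_1,\dots,f_r\in\F_q[x_1,\dots,x_n]$ be forms of positive degrees adding up to $n$. Their number of common zeros in $\PG(n-1,q)$ is $C(n)$-admissible. In particular, if $q$ is large in terms of $n$ and there are three common zeros, then there are at least $q+1-2\sqrt q$.
\end{theorem}

The constants are best possible for every $n$, as one sees from a plane cubic together with the equations $x_4=\dots=x_n=0$.

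\subsection{Linear sets of smaller rank}

There is a gap in every rank. Its end points depend on $n$ once the rank is less than $n$.

\begin{theorem}\label{smallrank}
Let $3\leq\ell\leq n$ and $g=\frac1{\ell-1}\binom{n-1}{\ell-2}\binom{n-2}{\ell-2}$. If $q$ is large in terms of $n$, then a linear set of rank $\ell$ in $\PG(1,q^n)$ has at most $g+1$ or at least $q+1-2g\sqrt q$ heavy points.
\end{theorem}

\subsection{Strategy for the proof of the Main Theorem}

\subsubsection{Heavy points and a hypersurface of the Grassmannian}\label{hypersurface}

By a \emph{variety} we mean a separated scheme of finite type over $\F_q$, which may be reducible or non-reduced. For a variety $H$ we write $N_m(H)=|H(\F_{q^m})|$. We let $\Gr(k,\ell)$ denote the Grassmannian of $k$-dimensional subspaces of an $\ell$-dimensional vector space, and $\cO(1)$ its Pl\"ucker line bundle.

Let $U\subset\F_{q^n}^2$ have $\F_q$-basis $u_1,\dots,u_\ell$. If $\gcd(m,n)=1$, then $\F_{q^n}\otimes_{\F_q}\F_{q^m}$ is the field $\F_{q^{nm}}$. So $U_m=U\otimes_{\F_q}\F_{q^m}$ defines an $\F_{q^m}$-linear set of rank $\ell$ in $\PG(1,q^{nm})$. Consider the form
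\[
\Delta=\prod_{t=0}^{n-1}\Bigl(\sum_{i<j}\det(u_i,u_j)^{q^t}\,p_{ij}\Bigr)
\]
in the Pl\"ucker coordinates $p_{ij}$. It has degree $n$ and its coefficients lie in $\F_q$. Let $D_U\subseteq\Gr(2,\ell)$ be its zero scheme.

\begin{lemma}\label{heavycongruence}
If $\gcd(m,n)=1$, the number of heavy points of $L_{U_m}$ is congruent to $N_m(D_U)$ modulo $q^m$.
\end{lemma}
\begin{proof}
At a $2$-dimensional subspace $\langle u,u'\rangle$ of $U_m$, the value of $\Delta$ is the norm of $\det(u,u')$ from $\F_{q^{nm}}$ to $\F_{q^m}$. It vanishes exactly when $u$ and $u'$ define the same point of $\PG(1,q^{nm})$. Hence $N_m(D_U)$ is the sum, over all heavy points $P$, of the number of $2$-dimensional subspaces of $U_m\cap P$. Each of these Gaussian coefficients is congruent to $1$ modulo $q^m$.
\end{proof}

\subsubsection{Overview of this paper}

For $\ell=n$ and $\Delta\neq0$, the scheme $D_U$ is an anticanonical divisor of the Grassmannian, as a cubic curve is of the plane. This is the only property of $D_U$ that we use. We never need to know its components or singularities, and so no case analysis is required.

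We study the whole sequence of linear sets $L_{U_m}$. Their numbers of heavy points form an exponential sum $\sum e_\alpha\alpha^m$. In Section \ref{archimedean} we show that, unless (c) holds, the terms with $|\alpha|>\sqrt q$ contribute exactly $cq$ at $m=1$. In Section \ref{padic} we use Witt vector cohomology to show that very few terms can be visible modulo $q^m$. In Section \ref{comparison} we combine these two facts with the symmetry $\alpha\mapsto\bar\alpha$ to bound the remaining terms. The applications are deduced in Section \ref{applications}.

\section{The dominant term of a point count}\label{archimedean}

\subsection{Classes and class sums}

We need the following standard facts on zeta functions.

\begin{result}\label{zeta}
Let $H$ be a variety.
\begin{enumerate}[(i)]
\item There are a finite set $A\subset\mathbb C$ of non-zero algebraic integers, and non-zero integers $e_\alpha$, such that
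\begin{equation}\label{count}
N_m(H)=\sum_{\alpha\in A}e_\alpha\alpha^m\qquad\text{for all }m\geq1.
\end{equation}
For each $\alpha\in A$ there is an integer $j\geq0$ such that all conjugates of $\alpha$ have absolute value $q^{j/2}$ \cite[Section 3.3]{Deligne}.
\item If $H$ has dimension $d$, then $N_m(H)=O(q^{dm})$ as $m\to\infty$. If $H$ is also geometrically irreducible, then $N_m(H)=q^{dm}+O(q^{(d-1/2)m})$ \cite{LW}.
\item Put $b(H)=\sum_\alpha|e_\alpha|$. If $H$ is the affine variety defined by one polynomial of degree at most $t$ in $s$ variables, then $b(H)\leq(4t+9)^{s+1}$ \cite{Bombieri}.
\end{enumerate}
\end{result}

The expression \eqref{count} is unique and its values are integers. Hence $A$ is closed under Galois conjugation, and conjugate elements have the same coefficient $e_\alpha$.

Fix an isomorphism $\mathbb C\cong\overline{\Q}_p$, and let $v$ be the resulting $p$-adic valuation on $\mathbb C$, normalised by $v(q)=1$. By a \emph{class} we mean a coset in $\mathbb C^*$ of the group of roots of unity. The functions $|\cdot|$ and $v$ are constant on a class $\kappa$, and we denote their values by $|\kappa|$ and $v(\kappa)$. The \emph{class sums} of a finite sum $z_m=\sum e_\alpha\alpha^m$ are the numbers
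\[
s_\kappa=\sum_{\alpha\in\kappa}e_\alpha\alpha .
\]
They add up to $z_1$. Our information will concern only the integers $m$ in a progression $m\equiv1\pmod M$. This does not determine the individual terms, but it does determine the class sums.

\begin{lemma}\label{vanishing}
Let $\|\cdot\|$ be either $|\cdot|$ or $q^{-v(\cdot)}$, and let $R>0$. Suppose that, for some $M$, we have $\|z_m\|=O(R^m)$ for $m\equiv1\pmod M$. Then $s_\kappa=0$ for every class with $\|\kappa\|>R$.
\end{lemma}
\begin{proof}
Replace $M$ by a multiple, chosen so that $\alpha^M$ takes a single value $\rho_\kappa$ on the elements $\alpha\in\kappa$ which occur in the sum. Different classes give different values, and
\[
z_{1+Mj}=\sum_\kappa s_\kappa\rho_\kappa^{\,j}\qquad(j\geq0).
\]
Suppose that $t$ classes occur. By inverting a Vandermonde matrix, we can write $s_\kappa\rho_\kappa^{\,j}$ as a linear combination of $z_{1+Mj},\dots,z_{1+M(j+t-1)}$, with coefficients independent of $j$. Therefore $\|s_\kappa\|\,\|\kappa\|^{Mj}=O(R^{Mj})$, which forces $s_\kappa=0$ if $\|\kappa\|>R$.
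\end{proof}

\subsection{The subvarieties which carry the rational points}

The next lemma uses the familiar procedure of intersecting conjugate components; compare \cite{CDM,FHJ}.

\begin{lemma}\label{carriers}
For every variety $H$ there are an integer $M\geq1$ and distinct geometrically irreducible closed subvarieties $Y_1,\dots,Y_t$ of $H$, defined over $\F_q$, with $t\geq0$, such that
\[
H(\F_{q^m})=Y_1(\F_{q^m})\cup\dots\cup Y_t(\F_{q^m})\qquad\text{for all }m\equiv1\pmod M.
\]
\end{lemma}
\begin{proof}
We use induction on $\dim H$, the empty variety being trivial. The $q$-Frobenius map $\phi$ permutes the irreducible components of $H$ over $\overline{\F}_q$. Let $M'$ be the order of this permutation, and let $m\equiv1\pmod{M'}$. The components fixed by $\phi$ are defined over $\F_q$, and we put them in our list.

If $x\in H(\F_{q^m})$ lies on a component $Y$, then $x=\phi^m(x)$ also lies on $\phi^m(Y)=\phi(Y)$. So every point not yet accounted for lies in the union $H'$ of the sets $Y\cap\phi(Y)$ with $\phi(Y)\neq Y$. This union is closed, is defined over $\F_q$, and has smaller dimension than $H$. Apply the induction hypothesis to $H'$ and take a common multiple of the two moduli.
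\end{proof}

\begin{lemma}\label{dominant}
For every variety $H$ there are integers $d\geq0$ and $0\leq c\leq b(H)$, with $c\geq1$ if $d\geq1$, such that the class sums of \eqref{count} have the following properties.
\begin{enumerate}[(i)]
\item The class of $q^d$ has sum $cq^d$.
\item Every other class $\kappa$ with $|\kappa|>q^{d-1/2}$ has sum $0$.
\end{enumerate}
Consequently $|N_1(H)-cq^d|\leq b(H)\,q^{d-1/2}$.
\end{lemma}
\begin{proof}
Take $Y_1,\dots,Y_t$ and $M$ as in Lemma \ref{carriers}. Let $d$ be the largest dimension of a $Y_i$, and let $c$ be the number of $Y_i$ of that dimension. If $t=0$, put $c=d=0$. Two distinct $Y_i$ meet in dimension less than $d$, so Result \ref{zeta}(ii) gives
\[
N_m(H)-cq^{dm}=O(q^{(d-1/2)m})\qquad\text{for }m\equiv1\pmod M.
\]
Lemma \ref{vanishing}, applied to the left-hand side, gives (i) and (ii). From (i) we get $cq^d\leq b(H)q^d$. Finally, $N_1(H)-cq^d$ is the sum of the terms $e_\alpha\alpha$ with $|\alpha|\leq q^{d-1/2}$.
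\end{proof}

\section{Hypersurfaces of a Grassmannian, counted modulo $q^m$}\label{padic}

In this section and the next, $X=\Gr(k,\ell)$ has dimension at least $2$, and $n\geq\ell$. We let $D\subseteq X$ be the zero scheme of a section of $\cO(n)$ defined over $\F_q$, and we put
\[
g=\dim H^0(X,\cO(n-\ell)).
\]
In particular, $g=1$ if $\ell=n$. The section is allowed to be zero, in which case $D=X$.

For a projective variety $Y$, let $W_r\cO_Y$ be the sheaf of Witt vectors of length $r$. The group $H^i(Y,W\cO_Y)=\varprojlim_r H^i(Y,W_r\cO_Y)$ is a module over $W=W(\F_q)$. It carries $\Z_p$-linear operators $F$ and $V$ with $FV=VF=p$. Writing $q=p^h$, the operators $F^h$ and $V^h$ are $W$-linear. It is essential for us that the following result needs no assumption on the singularities of $Y$.

\begin{result}[Berthelot, Bloch and Esnault {\cite[Theorem 1.1 and Corollary 1.3]{BBE}}]\label{witt}
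The spaces $H^i(Y,W\cO_Y)\otimes\Q$ have finite dimension over $W\otimes\Q$, and every eigenvalue $\pi$ of $F^h$ on them satisfies $0\leq v(\pi)<1$. In the expression \eqref{count} for $N_m(Y)$, the terms with $v(\alpha)<1$ add up to
\[
\sum_i(-1)^i\,\mathrm{Tr}\bigl(F^{hm}\mid H^i(Y,W\cO_Y)\otimes\Q\bigr).
\]
\end{result}

The inequality in the next lemma is the usual bound for the slopes of a formal group in terms of its dimension; compare Artin and Mazur \cite{AM}. We give a proof which covers singular and non-reduced $D$.

\begin{lemma}\label{slopes}
There are numbers $\pi_1,\dots,\pi_t$, with $t\geq0$ and $0\leq v(\pi_i)<1$, such that
\begin{equation}\label{budget}
\sum_{i=1}^t\bigl(1-v(\pi_i)\bigr)\leq g
\end{equation}
and, for all $m\geq1$,
\begin{equation}\label{padiccount}
v\Bigl(N_m(D)-1-(-1)^{\dim D}\sum_{i=1}^t\pi_i^m\Bigr)\geq m .
\end{equation}
\end{lemma}
\begin{proof}
If $D=X$, then $N_m(D)\equiv1\pmod{q^m}$ and we take $t=0$. Assume from now on that $D$ is a divisor, and put $\delta=\dim D\geq1$.

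\emph{Step 1: the cohomology of $\cO_D$.} By Kempf's vanishing theorem \cite{Kempf}, we have $H^i(X,\cO(j))=0$ for $i>0$ and $j\geq0$. The canonical bundle of $X$ is $\cO(-\ell)$. By Serre duality, $H^i(X,\cO(-n))$ is therefore zero for $i\leq\delta$ and has dimension $g$ for $i=\delta+1$. The exact sequence $0\to\cO(-n)\to\cO_X\to\cO_D\to0$ now gives
\[
H^0(D,\cO_D)=\F_q,\qquad H^i(D,\cO_D)=0\quad(i\neq0,\delta),\qquad \dim H^\delta(D,\cO_D)=g.
\]

\emph{Step 2: the cohomology of $W\cO_D$.} Consider the exact sequences of sheaves of groups
\[
0\longrightarrow W_r\cO_D\overset{V}{\longrightarrow}W_{r+1}\cO_D\longrightarrow\cO_D\longrightarrow0 .
\]
By induction on $r$, we have $H^0(D,W_r\cO_D)=W_r(\F_q)$ and $H^i(D,W_r\cO_D)=0$ for $i\neq0,\delta$. Let $E=H^\delta(D,W\cO_D)$, and let $\pi_1,\dots,\pi_t$ be the eigenvalues of $F^h$ on $E\otimes\Q$, listed with multiplicity. Result \ref{witt} gives $0\leq v(\pi_i)<1$ and \eqref{padiccount}.

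The groups $E_r=H^\delta(D,W_r\cO_D)$ are finite $p$-groups, and the sequences $E_r\overset{V}{\to}E_{r+1}\to E_1\to0$ are exact. Inverse limits of finite groups preserve exactness. Hence $E/VE\cong E_1$, a group of order $q^g$ which is killed by $p$.

\emph{Step 3: a lattice.} The operator $V$ is nilpotent on each $E_r$, so $E$ is a compact $\Z_p[[V]]$-module. As $E/VE$ is finite, the topological Nakayama lemma shows that this module is finitely generated. Since $pE\subseteq VE$, the Cayley--Hamilton theorem shows that $E$ is killed by a power series in $V$ whose constant term is a power of $p$. By the Weierstrass preparation theorem, $E$ is then killed by $p^uP(V)$ for some $u\geq0$ and some monic polynomial $P$.

Let $\Lambda$ be the quotient of $E$ by its $p$-power torsion. It is killed by $P(V)$, so it is finitely generated over $\Z_p$. Thus $\Lambda$ is a $W$-lattice in $E\otimes\Q$. It is stable under $V$, and $|\Lambda/V\Lambda|\leq|E/VE|=q^g$.

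\emph{Step 4: the inequality.} The map $V$ is injective on $\Lambda$, because $FV=p$. The $W$-linear map $V^h=qF^{-h}$ has eigenvalues $q/\pi_i$, so its determinant is a unit times $p^{\,h\sum_i(1-v(\pi_i))}$. Since $|W/pW|=q$, we obtain
\[
q^{\,h\sum_i(1-v(\pi_i))}=|\Lambda/V^h\Lambda|=|\Lambda/V\Lambda|^h\leq q^{hg}.
\]
This is \eqref{budget}.
\end{proof}

\section{Varieties whose point counts are congruent to those of $D$}\label{comparison}

All results of the introduction will follow from the next theorem. It assumes no geometric relation between $H$ and $D$.

\begin{theorem}\label{general}
Let $D$ and $g$ be as in Section \ref{padic}, and let $H$ be a variety. Suppose that there are $\eta\in\{1,-1\}$ and $M\geq1$ such that
\begin{equation}\label{congruence}
N_m(H)-1\equiv\eta\,\bigl(N_m(D)-1\bigr)\pmod{q^m}\qquad\text{for all }m\equiv1\pmod M .
\end{equation}
Put $N=N_1(H)$. Then there is an integer $c$ with $0\leq c\leq b(H)$ such that one of the following holds:
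\begin{enumerate}[(i)]
\item $N=cq+\varepsilon+a$ for integers $\varepsilon$ and $a$, with $a=0$ if $c=0$, which satisfy
\begin{equation}\label{maininequality}
|\varepsilon-1|+\frac{|a|}{2\sqrt q}\leq g;
\end{equation}
\item $c\geq1$ and $|N-cq^d|\leq b(H)\,q^{d-1/2}$ for some integer $d\geq2$.
\end{enumerate}
In particular, if $g=1$, then $N$ is $C$-admissible for every $C\geq b(H)$.
\end{theorem}
\begin{proof}
Let $s_\kappa$ be the class sums of \eqref{count}, and let $d$ be as in Lemma \ref{dominant}. If $d\geq2$, that lemma gives (ii). So assume that $d\leq1$.

\emph{Step 1: the decomposition of $N$.} Let $\mu$ be the class of the roots of unity. By Kronecker's theorem, every $\alpha\in A$ with $|\alpha|=1$ lies in $\mu$. Let $\mathcal K$ be the set of classes of the elements $\alpha\in A$ with $|\alpha|=\sqrt q$. Put
\[
\varepsilon=s_\mu,\qquad a=\sum_{\kappa\in\mathcal K}s_\kappa .
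\]
These are algebraic integers fixed by Galois conjugation, so they lie in $\Z$. If $d=1$, Lemma \ref{dominant} gives $N=cq+\varepsilon+a$ with $1\leq c\leq b(H)$. If $d=0$, it gives $a=0$ and $N=\varepsilon$, and we take $c=0$. It remains to prove \eqref{maininequality}.

\emph{Step 2: comparison with $D$.} Take $\pi_1,\dots,\pi_t$ as in Lemma \ref{slopes}, and put $\eta'=(-1)^{\dim D}\eta$. By \eqref{padiccount} and \eqref{congruence},
\[
v\Bigl(N_m(H)-1-\eta'\sum_i\pi_i^m\Bigr)\geq m\qquad\text{for }m\equiv1\pmod M.
\]
Apply Lemma \ref{vanishing} with $\|\cdot\|=q^{-v(\cdot)}$ and $R=1/q$. It gives
\[
s_\mu-1=\eta'\sum_{\pi_i\in\mu}\pi_i,\qquad\qquad s_\kappa=\eta'\sum_{\pi_i\in\kappa}\pi_i\quad\text{if }\kappa\neq\mu\text{ and }v(\kappa)<1 .
\]
Let $t_\kappa$ be the number of indices $i$ with $\pi_i\in\kappa$. Taking complex absolute values, we find
\begin{equation}\label{classbounds}
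|\varepsilon-1|\leq t_\mu,\qquad\qquad |s_\kappa|\leq t_\kappa\sqrt q\quad\text{if }\kappa\in\mathcal K\text{ and }v(\kappa)<1.
\end{equation}

\emph{Step 3: complex conjugation.} If $\alpha\in A$ has absolute value $\sqrt q$, then $\bar\alpha=q/\alpha$ also lies in $A$, with the same coefficient, and both numbers are algebraic integers. Hence $\kappa\mapsto\bar\kappa$ permutes $\mathcal K$, and for $\kappa\in\mathcal K$ we have
\[
|s_{\bar\kappa}|=|s_\kappa|,\qquad v(\kappa)+v(\bar\kappa)=1,\qquad 0\leq v(\kappa)\leq1 .
\]
It follows that
\begin{align*}
|a|\leq\sum_{\kappa\in\mathcal K}|s_\kappa|
&=\sum_{\kappa\in\mathcal K}\bigl(1-v(\kappa)\bigr)|s_\kappa|+\sum_{\kappa\in\mathcal K}\bigl(1-v(\bar\kappa)\bigr)|s_{\bar\kappa}|\\
&=2\sum_{\kappa\in\mathcal K}\bigl(1-v(\kappa)\bigr)|s_\kappa|
\;\leq\;2\sqrt q\sum_{\kappa\in\mathcal K}\bigl(1-v(\kappa)\bigr)t_\kappa .
\end{align*}
The last inequality uses \eqref{classbounds}. The classes with $v(\kappa)=1$, which \eqref{classbounds} does not cover, occur with coefficient $0$. Since $v(\mu)=0$, we conclude from \eqref{budget} that
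\[
|\varepsilon-1|+\frac{|a|}{2\sqrt q}\leq\sum_{\kappa\in\mathcal K\cup\{\mu\}}\bigl(1-v(\kappa)\bigr)t_\kappa\leq\sum_{i=1}^t\bigl(1-v(\pi_i)\bigr)\leq g .
\]

Finally, let $g=1$. As $\varepsilon$ is an integer, \eqref{maininequality} leaves two possibilities. If $a=0$, then $\varepsilon\in\{0,1,2\}$, which is (a). If $a\neq0$, then $c\geq1$, $\varepsilon=1$ and $|a|\leq2\sqrt q$, which is (b). Alternative (ii) is (c).
\end{proof}

\section{Linear sets, codes and systems of forms}\label{applications}

We control $b(H)$ by the classical device of merging several equations with a norm form.

\begin{lemma}\label{oneequation}
Let $Y$ be an affine variety defined by $r\geq1$ polynomials of degree at most $t$ in $s$ variables. There is a variety $H$ with $b(H)\leq(4rt+9)^{s+1}$ and $N_m(H)=N_m(Y)$ for all $m\equiv1\pmod r$.
\end{lemma}
\begin{proof}
The norm from $\F_{q^r}$ to $\F_q$ is a form of degree $r$ in $r$ variables. It has no non-trivial zero over $\F_{q^m}$ if $\gcd(m,r)=1$. Substitute the $r$ polynomials into this form, let $H$ be the zero scheme of the result, and apply Result \ref{zeta}(iii).
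\end{proof}

A projective variety is a disjoint union of affine ones, according to the position of the first non-zero coordinate, and $b$ is subadditive on disjoint unions. So the lemma also applies to projective varieties, with a bound depending only on $r$, $s$ and $t$.

\subsection{Heavy points}\label{proofmain}

\begin{proof}[Proof of the Main Theorem and of Theorem \ref{smallrank}]
Let $L_U$ have rank $\ell$, where $3\leq\ell\leq n$. Since $|L_U|<q^n+1$, we may choose coordinates such that $\langle(0,1)\rangle\notin L_U$. The first coordinate is then injective on $U$, and hence on every $U_m$.

Let $\gcd(m,n)=1$. Every point of $L_{U_m}$ has the form $\langle(1,\gamma)\rangle$, and its weight is the dimension of the kernel of
\[
U_m\longrightarrow\F_{q^{nm}},\qquad(x,y)\longmapsto y-\gamma x .
\]
Expand $\gamma$ in a fixed $\F_q$-basis of $\F_{q^n}$, with coordinates $\gamma_1,\dots,\gamma_n\in\F_{q^m}$. The map above is given by an $n\times\ell$ matrix whose entries are polynomials in $\F_q[\gamma_1,\dots,\gamma_n]$ of degree at most $1$, independent of $m$. Let $Y$ be the affine variety defined by the minors of order $\ell-1$. Then $N_m(Y)$ is the number of heavy points of $L_{U_m}$.

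Let $H$ be obtained from $Y$ by Lemma \ref{oneequation}. Then $N_1(H)=N$, and by Lemma \ref{heavycongruence} the congruence \eqref{congruence} holds with $D=D_U$, $\eta=1$ and a suitable multiple $M$ of $n$. So Theorem \ref{general} applies.

Suppose that $\ell=n$. Then $g=1$. There are $n^2$ minors, each of degree at most $n-1$, so
\[
b(H)\leq\bigl(4n^2(n-1)+9\bigr)^{n+1}\leq(4n^3)^{n+1}=C.
\]
Thus $N$ satisfies (a), (b) or (c). Now let $q\geq4C^2$. In case (c) we have $N\geq q^d/2\geq q$. In cases (a) and (b) we have $N\geq q+1-2\sqrt q$ if $c\geq1$, and $N\leq2$ if $c=0$. This proves the Main Theorem.

For general $\ell$, Weyl's dimension formula gives
\[
\dim H^0\bigl(\Gr(2,\ell),\cO(n-\ell)\bigr)=\frac1{\ell-1}\binom{n-1}{\ell-2}\binom{n-2}{\ell-2},
\]
and $b(H)$ is bounded in terms of $n$. In alternative (i) of Theorem \ref{general}, we get $N\leq g+1$ if $c=0$, and $N\geq q+1-|\varepsilon-1|-|a|\geq q+1-2g\sqrt q$ if $c\geq1$. In alternative (ii), we get $N\geq q$ as soon as $q\geq4b(H)^2$. This proves Theorem \ref{smallrank}.
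\end{proof}

\subsection{The other counting problems}

In each of the remaining problems, the objects to be counted over $\F_{q^m}$, with $\gcd(m,n)=1$, are the rational points of a disjoint union of affine varieties. The number of these varieties, and the numbers and degrees of their equations and variables, are bounded in terms of $n$. By Lemma \ref{oneequation} and Theorem \ref{general}, it therefore suffices to find a section of $\cO(n)$ on some $\Gr(k,n)$ whose zero scheme $D$ satisfies \eqref{congruence}.

\begin{proof}[Proof of Theorem \ref{codes}]
The words to be counted are described by the vanishing of their minors of order $n-k+1$. We normalise them by making their first non-zero coordinate equal to $1$, with respect to a basis of $\cC$ over $\F_q$ or over $\F_{q^n}$, as appropriate.

Let $\mathcal S$ be the tautological subbundle on $X=\Gr(k,n)$. Restricting a matrix to a $k$-dimensional subspace defines a map $\cC\otimes\cO_X\to(\mathcal S^*)^{\oplus n}$ between vector bundles of rank $kn$. Its determinant is a section of $\cO(n)$. The rational points of its zero scheme $D$ are the subspaces $K$ on which some non-zero word vanishes.

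Over $\F_{q^m}$, count the pairs $(\langle B\rangle,K)$, where $B$ is a non-zero word of $\cC\otimes\F_{q^m}$ taken up to scalars, and $K$ is a $k$-dimensional subspace of $\ker B$. For a fixed word of rank at most $n-k$, the number of choices for $K$ is a Gaussian coefficient. For a fixed $K\in D(\F_{q^m})$, the choices for $\langle B\rangle$ are the points of a non-empty projective space over $\F_{q^m}$, or over $\F_{q^{nm}}$ in the $\F_{q^n}$-linear case. All these numbers are congruent to $1$ modulo $q^m$. So \eqref{congruence} holds with $\eta=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intersections}]
Let the linear sets be $L_U$ and $L_{U'}$, where we may assume that $\langle(0,1)\rangle\notin L_U$. Their common points $\langle(1,\gamma)\rangle$ are described by the vanishing of two determinants of order $n$.

For $u\in U$, consider the $\F_q$-linear map $U'\to\F_{q^n}$ given by $u'\mapsto\det(u,u')$. Its determinant is a form of degree $n$ in $u$, with zero scheme $D\subseteq\Gr(1,n)$. A non-zero vector $u\in U_m$ is a zero of this form exactly when the point that it defines lies in $L_{U'_m}$. A common point of weight $w$ in $L_{U_m}$ therefore accounts for $1+q^m+\dots+q^{m(w-1)}$ points of $D(\F_{q^m})$. So \eqref{congruence} holds with $\eta=1$.
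\end{proof}

\begin{proof}[Proof of Theorem \ref{forms}]
Let $Y$ be the projective variety $f_1=\dots=f_r=0$. For a non-empty set $I\subseteq\{1,\dots,r\}$, let $D_I$ be the zero scheme of $\prod_{i\in I}f_i$, and put $D=D_{\{1,\dots,r\}}$. Inclusion and exclusion gives
\[
N_m(Y)-1=\sum_{I\neq\emptyset}(-1)^{|I|-1}\bigl(N_m(D_I)-1\bigr).
\]
If $I$ is a proper subset, then $D_I$ is defined by a form of degree less than $n$, so $N_m(D_I)\equiv1\pmod{q^m}$ by Ax's theorem \cite{Ax}. Hence \eqref{congruence} holds with $\eta=(-1)^{r-1}$.
\end{proof}

\end{document}
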